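\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\IC}{\mathbb C}
\newcommand{\IE}{\mathbb E}
\newcommand{\IN}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title[Volume and orthogonal Ricci curvature]{On the volume of K\"ahler manifolds with positive orthogonal Ricci curvature}
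\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact K\"ahler manifold of dimension $n\ge 2$ with orthogonal Ricci curvature at least $n-1$ has volume at most that of the Fubini--Study metric on $\IP^n$, with equality only for that metric. If the volume exceeds $27/28$ of the maximum, the manifold is biholomorphic to $\IP^n$. We also determine all linear combinations of the Ricci and holomorphic sectional curvatures for which the sharp volume comparison holds. The proofs use a determinant estimate for Wronskians and the geometry of minimal rational curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem in K\"ahler geometry is to decide which lower curvature bounds force the volume to be at most that of complex projective space. We normalize the Fubini--Study metric $\omega_\FS$ on $\IP^n$ to have holomorphic sectional curvature $H=2$, so that $\Ric=n+1$. Fujita \cite{Fuj18} proved that $\IP^n$ has the largest volume among K\"ahler--Einstein manifolds with $\Ric=n+1$, and Zhang \cite{Zha22} extended this to all K\"ahler metrics with $\Ric\ge n+1$. The second largest volume in these two settings was found by Li--Miao \cite{LM25} and Li--Miao--Zhang \cite{LMZ26}. Recently Datar and Seshadri \cite{DS26} established the sharp volume bound under the assumption $H\ge 2$, answering a question of Xiong and Yang \cite{XY24}.

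The subject of this paper is the \emph{orthogonal Ricci curvature}
\[
\Ric^\perp(\xi)=\Ric(\xi,\bar\xi)-H(\xi),\qquad \xi\in T^{1,0}X,\quad |\xi|=1,
\]
which equals $n-1$ on $\IP^n$. Ni and Zheng \cite{NZ18} developed its comparison geometry and showed that a compact K\"ahler manifold with $\Ric^\perp>0$ is projective. Such a manifold is also simply connected \cite{Ni21}, and there are many examples, including the classical K\"ahler C-spaces with $b_2=1$ \cite{NWZ21}. Sharp volume bounds are known under stronger hypotheses. Ni--Zheng assume both $\Ric^\perp\ge n-1$ and $H\ge 2$. Xiong--Yang \cite{XY24} assume a positive lower bound on the orthogonal bisectional curvature, which already forces $X\cong\IP^n$. To our knowledge the problem has remained open for $\Ric^\perp$ alone. A pointwise lower bound on $\Ric^\perp$ gives no lower bound on $\Ric$ or on $H$ (Example \ref{ex-RC}), so none of the theorems above applies. We solve this problem.

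\begin{thm}\label{thm-main}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\ge2$ with $\Ric^\perp\ge n-1$. Then $\vol(X,\omega)\le\vol(\IP^n,\omega_\FS)$. Equality holds if and only if $(X,\omega)$ is holomorphically isometric to $(\IP^n,\omega_\FS)$.
\end{thm}

All other complex manifolds stay below the maximum by a factor that does not depend on the dimension.

\begin{thm}\label{thm-gap}
In the situation of Theorem \ref{thm-main}, if $X$ is not biholomorphic to $\IP^n$, then
\[
\vol(X,\omega)\le\tfrac{27}{28}\,\vol(\IP^n,\omega_\FS).
\]
\end{thm}

We do not claim that $27/28$ is optimal. Quadrics show that it cannot be replaced by a number smaller than $2/e$ (Example \ref{ex-quadric}).

The curvatures $\Ric$, $H$ and $\Ric^\perp$ are special cases of the \emph{mixed curvature}
\[
\CC_{\alpha,\beta}(\xi)=\alpha\Ric(\xi,\bar\xi)+\beta H(\xi),\qquad |\xi|=1,
\]
of Chu--Lee--Tam \cite{CLT22} (see also \cite{CLZ24}). Theorem \ref{thm-main} is the case $(\alpha,\beta)=(1,-1)$ of the following result, which decides the comparison problem for every $(\alpha,\beta)$.

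\begin{thm}\label{thm-mixed}
Let $n\ge 2$ and $\alpha,\beta\in\IR$, and let $\lambda=(n+1)\alpha+2\beta$ be the mixed curvature of $\omega_\FS$.
\begin{enumerate}
\item Assume that $\lambda>0$, and that $\alpha+\beta\ge0$ or $n\alpha+2\beta\le 0$. Then every compact K\"ahler $n$-fold with $\CC_{\alpha,\beta}\ge\lambda$ satisfies $\vol(X,\omega)\le\vol(\IP^n,\omega_\FS)$. Equality holds if and only if it is holomorphically isometric to $(\IP^n,\omega_\FS)$.
\item For all other $(\alpha,\beta)$, there are compact K\"ahler $n$-folds with $\CC_{\alpha,\beta}\ge\lambda$ and arbitrarily large volume.
\end{enumerate}
\end{thm}

This also covers Ni's $k$-Ricci curvature (see \cite{Ni21}), which interpolates between $H$ and $\Ric$. The condition $\Ric_k\ge c$ means that $\sum_{j=1}^kR(e_1,\bar e_1,e_j,\bar e_j)\ge c$ for all orthonormal $e_1,\dots,e_k\in T^{1,0}X$.

\begin{cor}\label{cor-k}
Let $1\le k\le n$. The conclusion of Theorem \ref{thm-main} holds for every compact K\"ahler manifold of dimension $n\ge 2$ with $\Ric_k\ge k+1$.
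\end{cor}

We now describe the proofs. The closest earlier work is \cite{DS26}. There the maximum principle is applied to the Wronskian of a linear system, following Yang's method of RC-positivity \cite{Yan18}, and the volume is bounded through the total number of derivatives in the Wronskian. Lyu and Zhang \cite{LZ26} give a related algebraic argument for semistable tangent bundles. The hypothesis of \cite{DS26} is that the mean RC curvature is at least $(n+1)/n$. A curvature tensor with $\Ric^\perp\ge n-1$ can have mean RC curvature $1$, and this discrepancy costs a factor $(1+1/n)^n$ in the volume.

We remove the loss by recording the number of derivatives in each direction separately. (For an algebraic estimate that keeps the individual Harder--Narasimhan slopes, see \cite{BY26}.) If $b$ is a Hermitian endomorphism of $T_xX=T_x^{1,0}X$ with orthonormal eigenvectors $e_i$ and eigenvalues $b_i$, let $R_b$ be the real $(1,1)$-form with $R_b(\xi,\bar\xi)=\sum_i b_iR(e_i,\bar e_i,\xi,\bar\xi)$. The following statement has no curvature hypothesis.

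\begin{thm}\label{thm-det}
Let $(X,\omega)$ be a compact K\"ahler $n$-fold, and let $L$ be a Hermitian holomorphic line bundle with curvature form $\Theta$ and $h^0(X,L)>0$. Then there are a point $x\in X$ and a Hermitian endomorphism $b\ge0$ of $T_xX$ such that
\[
R_b\le\Theta\ \text{ at }x,\qquad h^0(X,L)\le\frac{(n+1)^n}{n!}\det\Big(b+\frac12\,\mathrm{Id}\Big).
\]
\end{thm}

To use it, we must bound $\det b$ from an upper bound on $R_b$. For $H$ this can be done by Royden's averaging \cite{Roy80}. For a mixed curvature, the Ricci term and the sectional term have to be averaged by the same measure. We construct a weighted Gaussian measure under which both become traces of $R_b$ (Proposition \ref{prop-avg}).

For Theorem \ref{thm-gap} we use the technique of Li--Miao \cite{LM25} of bounding jets by means of a minimal rational curve. In \cite{LM25} the count is compared with the valuative criterion for K-semistability, which is not available here. We transfer the count to a general point by the differentiation argument of Ein--K\"uchle--Lazarsfeld \cite{EKL95} and Nakamaye \cite{Nak05}, and compare it with the Wronskian estimate.

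Section \ref{sec-prelim} collects the facts we need on mixed curvature, Wronskians and minimal rational curves. Section \ref{sec-sharp} proves Theorem \ref{thm-det}, Theorem \ref{thm-mixed}(1) and Corollary \ref{cor-k}. Section \ref{sec-gap} proves Theorem \ref{thm-gap} and closes with examples, which include the proof of Theorem \ref{thm-mixed}(2).

\section{Preliminaries}\label{sec-prelim}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n\ge2$, and $\Omega$ is its holomorphic cotangent bundle. We write $\omega=\sqrt{-1}\,g_{i\bar j}dz^i\wedge d\bar z^j$ and identify real $(1,1)$-forms with Hermitian forms. The curvature form of a line bundle $L$ represents $2\pi c_1(L)$, and $[\omega_\FS]=2\pi c_1(\CO(1))$. We put
\[
\gamma=\frac{[\omega]}{2\pi},\qquad V=\gamma^n=\frac{\vol(X,\omega)}{\vol(\IP^n,\omega_\FS)},\qquad v=V^{1/n}.
\]
Finally, $\IN=\{0,1,2,\dots\}$, and $|u|$ is the sum of the entries of a multi-index $u$.

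\subsection{Mixed curvature}
Given an orthonormal basis $e_1,\dots,e_n$ of $T_xX$, set $R_{ij}=R(e_i,\bar e_i,e_j,\bar e_j)=R_{ji}$. Then $\Ric(e_i,\bar e_i)=\sum_jR_{ij}$, and the scalar curvature is $S=\sum_{i,j}R_{ij}$. We use two standard consequences of the K\"ahler symmetries. First, the average of $R(\xi,\bar\xi,\xi,\bar\xi)$ over the arguments of the coordinates of $\xi=\sum\xi_ie_i$ is
\begin{equation}\label{eq-phase}
\sum_iR_{ii}|\xi_i|^4+2\sum_{i\ne j}R_{ij}|\xi_i|^2|\xi_j|^2,
\end{equation}
where the second sum runs over ordered pairs. Second, by Berger's formula, the average of $H$ over the unit sphere in the span of $e_1,\dots,e_p$ is $\frac{2}{p(p+1)}\sum_{i,j\le p}R_{ij}$.

\begin{lem}\label{lem-reduce}
Assume that $\CC_{\alpha,\beta}\ge\lambda=(n+1)\alpha+2\beta>0$.
\begin{enumerate}
\item We have $S\ge n(n+1)$.
\item If $\alpha<0$, then $H\ge2$.
\item If $\alpha+\beta<0$ and $n\alpha+2\beta\le0$, then $\Ric^\perp\ge n-1$.
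\end{enumerate}
\end{lem}

\begin{proof}
Work at one point, and let $R'$ be $R$ minus the curvature tensor of constant holomorphic sectional curvature $2$. Primes denote the curvatures of $R'$. The assumption reads $\CC'_{\alpha,\beta}\ge0$. The average of $\CC'_{\alpha,\beta}$ over the unit sphere is $\lambda S'/(n(n+1))$, so $S'\ge0$. This is (1).

For (2), choose the basis so that $e_1$ minimizes $H'$, and put $h=H'(e_1)$. For $j>1$, applying \eqref{eq-phase} to $e_1+te_j$ gives
\[
h+4t^2R'_{1j}+t^4R'_{jj}\ge h(1+t^2)^2 .
\]
Letting $t\to0$, we get $2R'_{1j}\ge h$. Hence $\Ric'(e_1,\bar e_1)\ge\frac{n+1}2h$. Since $\alpha<0$, it follows that $0\le\CC'_{\alpha,\beta}(e_1)\le\lambda h/2$, so $h\ge0$.

For (3), note that $(n-1)\alpha=\lambda-2(\alpha+\beta)>0$. Take any orthonormal basis and put $h=R'_{11}$, $r=\sum_{j>1}R'_{1j}$ and $s=\sum_{i,j>1}R'_{ij}$. We must show that $r\ge0$. Evaluating $\CC'_{\alpha,\beta}$ at $e_1$, and averaging it over the unit sphere of $e_1^\perp$, we obtain
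\[
\alpha r+(\alpha+\beta)h\ge0,\qquad n\alpha r+(n\alpha+2\beta)s\ge0 .
\]
If $r<0$, these force $h<0$ and $s<0$. This contradicts $S'=h+2r+s\ge0$.
\end{proof}

\subsection{Wronskians}
The constructions in this subsection are those of \cite[Sections 3 and 4]{DS26}. We include them because we need to know in which bundle the Wronskian takes its values.

An endomorphism $Y$ of $T_xX$ acts on $\Omega_x$ by minus its transpose, and on $\Omega_x^{\otimes M}$ as a derivation. Let $F$ be a Hermitian holomorphic line bundle. For $0\ne w\in\Omega_x^{\otimes M}\otimes F_x$, define an endomorphism $B(w)$ of $T_xX$ by
\[
\tr\big(B(w)Y\big)=-\frac{\langle Y\cdot w,w\rangle}{|w|^2}\qquad\text{for all }Y.
\]
If $Y$ is Hermitian and nonnegative, then it acts as a nonpositive Hermitian operator. So $B(w)$ is Hermitian and nonnegative, and $\tr B(w)=M$.

The curvature of $\Omega^{\otimes M}$ in the direction $\xi$ is the action of $Y=R(\xi,\bar\xi)$. Thus, for a holomorphic section $W$ of $\Omega^{\otimes M}\otimes F$, the Bochner inequality reads
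\begin{equation}\label{eq-bochner}
\ddb\log|W|^2\ge R_{B(W)}-\Theta_F\qquad\text{on }\{W\ne0\}.
\end{equation}
In particular, if $W\not\equiv0$, then $R_{B(W)}\le\Theta_F$ at a maximum point of $|W|$.

Now let $L$ be a line bundle with $N=h^0(X,L)>0$, and set
\[
F_j(x)=\{s\in H^0(X,L):\ord_xs\ge j\}.
\]
There is a dense Zariski open set $X^\circ\subset X$ over which all the $F_j(x)$ have constant dimension and form holomorphic vector bundles. For $x\in X^\circ$ put
\[
r_j=\dim F_j(x)/F_{j+1}(x),\qquad M=\sum_j jr_j,\qquad \CE=\bigotimes_j{\textstyle\bigwedge^{r_j}}\Sym^j\Omega\subset\Omega^{\otimes M}.
\]
Note that $\sum_jr_j=N$.

\begin{lem}\label{lem-wronskian}
There is a nonzero section $W\in H^0(X,\CE\otimes L^{N})$.
\end{lem}

\begin{proof}
Choose $q$ with $F_{q+1}=0$ over $X^\circ$. The jet bundle $J^qL$ has a decreasing filtration with graded pieces $\Sym^j\Omega\otimes L$. The induced filtration of $\bigwedge^NJ^qL$ has as its graded piece of degree $M$ the bundle
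\[
\bigoplus_{\sum r_j'=N,\ \sum jr_j'=M}\ \Big(\bigotimes_j{\textstyle\bigwedge^{r_j'}}\Sym^j\Omega\Big)\otimes L^N .
\]
Take the wedge product of the $q$-jets of a basis of $H^0(X,L)$. Up to a constant, it does not depend on the basis. At $x\in X^\circ$ we may compute it in a basis adapted to $F_\bullet(x)$. This shows that its value lies in the $M$-th step of the filtration and has nonzero component in $\CE\otimes L^N$. By continuity it lies in the $M$-th step everywhere. Let $W$ be its component in $\CE\otimes L^N$.
\end{proof}

We call $W$ the \emph{Wronskian} of $L$.

\subsection{Minimal rational curves}\label{sub-curves}
Let $X$ be projective. By \cite{MM86}, $X$ is uniruled if $K_X\cdot A^{n-1}<0$ for some ample $A$. In that case, choose a dominating family of rational curves of least $A$-degree. Its subfamily of curves through a general point is proper. A general member $f\colon\IP^1\to X$ is called a \emph{minimal rational curve}. It is an immersion, and
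\begin{equation}\label{eq-split}
f^*TX\cong\CO(2)\oplus\CO(1)^{\oplus(d-2)}\oplus\CO^{\oplus(n+1-d)},\qquad d=\deg f^*(-K_X)\le n+1
\end{equation}
(see \cite[IV.2]{Kol96}). By the theorem of Cho, Miyaoka and Shepherd-Barron \cite{CMS02}, if such a family has $d=n+1$, then $X\cong\IP^n$.

The next lemma is the quantitative form of an observation of Ni--Wang--Zheng \cite{NWZ21}.

\begin{lem}\label{lem-area}
If $\Ric^\perp\ge n-1$, then a minimal rational curve $C$ satisfies $\gamma\cdot C\le\frac{d-2}{n-1}$. In particular $d\ge3$.
\end{lem}

\begin{proof}
Let $\xi$ be a unit tangent vector of $C$. We have $\int\Ric(\xi,\bar\xi)f^*\omega=2\pi d$. Curvature decreases in the subbundle $T\IP^1\subset f^*TX$, so $\int H(\xi)f^*\omega\ge4\pi$. Subtracting gives $(n-1)\int f^*\omega\le2\pi(d-2)$.
\end{proof}

\section{Wronskians and the sharp volume bound}\label{sec-sharp}

\subsection{A determinant estimate}
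We keep the notation of Lemma \ref{lem-wronskian}. The trace of $B(W)$ is the constant $M$, but its eigenvalues vary from point to point. The antisymmetry of $W$ bounds their product from below.

\begin{lem}\label{lem-det}
Let $x\in X$ and $0\ne w\in\CE_x\otimes L_x^N$, and put $b=B(w)/N$. Then
\[
\det\Big(b+\frac12\,\mathrm{Id}\Big)\ge\frac{n!\,N}{(n+1)^n}.
\]
\end{lem}

\begin{proof}
Choose an orthonormal basis $e_i$ of eigenvectors of $b$, with eigenvalues $b_i$, and let $z_i$ be the dual basis. Consider the sets $U\subset\IN^n$ that contain exactly $r_j$ elements with $|u|=j$ for each $j$. The tensors
\[
z_U=\bigotimes_j\ \bigwedge_{u\in U,\ |u|=j}z^u
\]
form an orthogonal basis of $\CE_x$. The orthogonal projection onto $\IC e_i$ acts on $z_U$ as multiplication by $-\sum_{u\in U}u_i$. Expanding $w$ in this basis, we find numbers $\pi_U\ge0$ with sum $1$ such that
\[
b_i+\frac12=\sum_U\pi_U\cdot\frac1N\sum_{u\in U}\Big(u_i+\frac12\Big).
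\]
In other words, the vector $(b_i+\frac12)_i$ is a convex combination of the barycenters of the sets $U+[0,1)^n\subset\IR_{\ge0}^n$. Each of these sets has volume $N$.

Let $\ell(y)=\sum t_iy_i$ with all $t_i>0$. The simplex $\{y\in\IR^n_{\ge0}:\ell(y)\le T\}$ has volume $T^n/(n!\prod t_i)$, and the mean of $\ell$ on it is $\frac n{n+1}T$. No subset of $\IR^n_{\ge0}$ of the same volume gives a smaller mean. Hence
\[
\sum_it_i\Big(b_i+\frac12\Big)\ge\frac n{n+1}\Big(n!\,N\prod_it_i\Big)^{1/n}.
\]
Now take $t_i=(b_i+\frac12)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-det}]
Let $x$ be a maximum point of $|W|$, and put $b=B(W(x))/N$. The first inequality follows from \eqref{eq-bochner} with $F=L^N$. The second is Lemma \ref{lem-det}.
\end{proof}

\subsection{A weighted average of the mixed curvature}
The following pointwise statement is where the curvature hypothesis enters.

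\begin{prop}\label{prop-avg}
Assume that $\alpha\ge0$, that $\alpha+\beta\ge0$, and that $\CC_{\alpha,\beta}\ge\lambda=(n+1)\alpha+2\beta>0$ at $x$. Let $b\ge0$ be a Hermitian endomorphism of $T_xX$ with $R_b\le\kappa\omega$. Then
\begin{equation}\label{eq-key}
\frac{n-1}{n}\tr b+2(\det b)^{1/n}\le\kappa .
\end{equation}
\end{prop}

\begin{proof}
The case $b=0$ is trivial, so by homogeneity we may assume $\tr b=1$. Choose an orthonormal basis $e_i$ of eigenvectors, with eigenvalues $b_i$, and put
\[
\tau_i=\frac{b_i}{1+2b_i},\qquad\sigma=\sum_i\tau_i,\qquad p_i=\frac{4\tau_i}{1+\sigma},\qquad P=\sum_ip_i=\frac{4\sigma}{1+\sigma}.
\]
Since $\tau_i\le\frac13$ and $\tau_i\le\sigma$, we have $0\le p_i\le1$. Therefore the numbers
\[
a_i=\alpha+\beta p_i=\alpha(1-p_i)+(\alpha+\beta)p_i
\]
are nonnegative. We first show that
\begin{equation}\label{eq-avg}
\sum_{i,j}b_ia_jR_{ij}\ge\lambda .
\end{equation}

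Let $\zeta_1,\dots,\zeta_n$ be independent standard complex Gaussian variables, so that $\IE|\zeta_i|^{2m}=m!$. Consider the random vector $\xi$ and the nonnegative weight $\rho$ given by
\[
\xi=\sum_i\sqrt{\tau_i}\,\zeta_ie_i,\qquad\rho=\sum_ib_i|\zeta_i|^2 .
\]
Using $\sum b_i=1$, we compute
\[
\IE\big[\rho|\zeta_i|^2|\zeta_j|^2\big]=1+b_i+b_j\quad(i\ne j),\qquad\IE\big[\rho|\zeta_i|^4\big]=2(1+2b_i).
\]
The weight $\rho$ does not depend on the arguments of the $\zeta_i$, so \eqref{eq-phase} applies. Together with $\tau_i(1+2b_i)=b_i$ it gives
\begin{equation}\label{eq-EH}
\IE\big[\rho\,R(\xi,\bar\xi,\xi,\bar\xi)\big]=\sum_{i,j}\tau_i\tau_j\big((1+2b_i)+(1+2b_j)\big)R_{ij}=2\sum_{i,j}b_i\tau_jR_{ij}.
\end{equation}
In the same way,
\begin{align*}
\IE\big[\rho|\xi|^2|\xi_i|^2\big]&=\tau_i\Big(\sum_j\tau_j(1+b_i+b_j)+\tau_i(1+2b_i)\Big)\\
&=\tau_i\Big(\frac{(1+2b_i)\sigma+1}2+b_i\Big)=\frac{1+\sigma}2\,b_i .
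\end{align*}
The terms $\xi_i\bar\xi_j$ with $i\ne j$ average to zero, so
\begin{equation}\label{eq-ERic}
\IE\big[\rho|\xi|^2\Ric(\xi,\bar\xi)\big]=\frac{1+\sigma}2\sum_{i,j}b_iR_{ij},\qquad\IE\big[\rho|\xi|^4\big]=\frac{1+\sigma}2 .
\end{equation}
By assumption $\alpha|\xi|^2\Ric(\xi,\bar\xi)+\beta R(\xi,\bar\xi,\xi,\bar\xi)\ge\lambda|\xi|^4$. Multiply this by $\rho$, take expectations and divide by $\frac{1+\sigma}2$. By \eqref{eq-EH} and \eqref{eq-ERic}, the result is \eqref{eq-avg}.

Now $\sum_ib_iR_{ij}=R_b(e_j,\bar e_j)\le\kappa$ for each $j$. Hence \eqref{eq-avg} implies
\begin{equation}\label{eq-A}
\lambda\le\kappa A,\qquad\text{where }A=\sum_ja_j=\alpha(n-P)+(\alpha+\beta)P .
\end{equation}
In particular $A>0$. Put $g=n(\det b)^{1/n}\in[0,1]$ and $D=n-1+2g$. The inequality \eqref{eq-key} says that $D\le n\kappa$. We claim that
\begin{equation}\label{eq-PD}
2ng\le PD\le2n .
\end{equation}
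Granting this, we have $(n-P)D\le nD-2ng=n(n-1)$, and so
\[
AD\le\alpha\,n(n-1)+(\alpha+\beta)\,2n=n\lambda\le n\kappa A .
\]
This proves \eqref{eq-key}.

It remains to check \eqref{eq-PD}. The function $t/(1+2t)$ is concave, so $\sigma\le\frac n{n+2}$ and $P\le\frac{2n}{n+1}$. As $D\le n+1$, the upper bound follows. For the lower bound, apply the AM--GM inequality to the $n(n-1)$ off-diagonal terms in
\[
(n+2)\sigma=\sum_{i,j}\tau_i(1+2b_j)=1+\sum_{i\ne j}b_i\frac{1+2b_j}{1+2b_i}.
\]
Their geometric mean is $(\det b)^{1/n}$, so $(n+2)\sigma\ge1+(n-1)g$. Consequently
\[
PD-2ng\ge\frac{4\big(1+(n-1)g\big)(n-1+2g)}{n+3+(n-1)g}-2ng=\frac{2(n-1)(1-g)\big(2+(n-4)g\big)}{n+3+(n-1)g}.
\]
The last expression is nonnegative because $n\ge2$ and $0\le g\le1$.
\end{proof}

\begin{rmk}\label{rmk-RC}
The mean RC curvature of \cite{DS26} is the minimum, over all $b\ge0$ of trace one, of the largest eigenvalue of $R_b$. If $\beta\ge0$, then $A=n\alpha+\beta P\le\frac{n}{n+1}\lambda$, so \eqref{eq-A} shows that the mean RC curvature is at least $\frac{n+1}n$. In that range the volume bound follows from \eqref{eq-avg} and \cite[Theorem 1.1]{DS26}. The determinant is needed when $\beta<0$.
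\end{rmk}

\subsection{Completion of the proof of Theorem \ref{thm-mixed}(1)}\label{sub-complete}
By Lemma \ref{lem-reduce}, the case $\alpha<0$ reduces to $(\alpha,\beta)=(0,1)$, and the case $\alpha+\beta<0$ reduces to $(\alpha,\beta)=(1,-1)$. So we may assume that $\alpha\ge0$ and $\alpha+\beta\ge0$. Then Proposition \ref{prop-avg} applies at every point.

Suppose that $\eta\ne0$ is a holomorphic $2$-form. At a maximum point of $|\eta|$ we have $R_{B(\eta)}\le0$ and $\tr B(\eta)=2$, which contradicts \eqref{eq-key}. Hence $h^{2,0}(X)=0$ (compare \cite{NZ18,Yan18,CLT22}). So $X$ is projective, and every integral class of degree two is the first Chern class of a holomorphic line bundle.

Choose line bundles $L_k$ such that $c_1(L_k)-k\gamma$ stays bounded as $k\to\infty$. Give $L_k$ a metric whose curvature $\Theta_k$ is harmonic. Then $\Theta_k=k\omega+O(1)$ uniformly on $X$. Kodaira vanishing and the Riemann--Roch theorem give
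\[
N_k:=h^0(X,L_k)=\frac{k^n}{n!}\big(V+o(1)\big).
\]
Let $W_k$ be the Wronskian of $L_k$, and let $M_k$ be the corresponding number $M$. On $\{W_k\ne0\}$ set
\[
b^{(k)}=\frac{B(W_k)}{kN_k},\qquad s_k=\tr b^{(k)}=\frac{M_k}{kN_k}.
\]
Thus $ks_k$ is the average vanishing order of the sections of $L_k$ at a general point.

\begin{lem}\label{lem-asym}
We have $(\det b^{(k)})^{1/n}\ge\frac v{n+1}-o(1)$ uniformly on $\{W_k\ne0\}$. Moreover,
\begin{equation}\label{eq-sk}
\frac n{n+1}v\le\liminf_{k\to\infty}s_k\le\limsup_{k\to\infty}s_k\le\frac n{n+1}v+\frac n{n-1}(1-v).
\end{equation}
\end{lem}

\begin{proof}
At a maximum point of $|W_k|$ we have $R_{b^{(k)}}\le\Theta_k/k\le(1+o(1))\omega$. At that point, Proposition \ref{prop-avg} gives
\begin{equation}\label{eq-atmax}
\frac{n-1}ns_k+2(\det b^{(k)})^{1/n}\le1+o(1).
\end{equation}
So the sequence $s_k$ is bounded, and therefore the eigenvalues of $b^{(k)}$ are bounded uniformly on $\{W_k\ne0\}$. By Lemma \ref{lem-det},
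\[
\det\Big(b^{(k)}+\frac1{2k}\,\mathrm{Id}\Big)\ge\frac{V+o(1)}{(n+1)^n}
\]
on this set. This proves the first assertion. The lower bound in \eqref{eq-sk} follows from it by the AM--GM inequality. Inserting it in \eqref{eq-atmax} gives $\limsup s_k\le\frac n{n-1}\big(1-\frac{2v}{n+1}\big)$, which is the upper bound in \eqref{eq-sk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mixed}(1)]
The two ends of \eqref{eq-sk} give $v\le1$. This is the volume bound.

Suppose that $v=1$. Then $\frac1n\tr b^{(k)}\to\frac1{n+1}$, while $(\det b^{(k)})^{1/n}\ge\frac1{n+1}-o(1)$ uniformly. By compactness and the equality case of the AM--GM inequality, $b^{(k)}-\frac1{n+1}\mathrm{Id}\to0$ uniformly on $\{W_k\ne0\}$. Since $R_{\mathrm{Id}}=\Ric$, inequality \eqref{eq-bochner} shows that, for suitable $\epsilon_k\to0$,
\[
T_k=(1+\epsilon_k)\omega-\frac{\Ric}{n+1}+\frac1{kN_k}\ddb\log|W_k|^2\ge0
\]
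on $\{W_k\ne0\}$. A plurisubharmonic function that is bounded above extends across an analytic set, so $T_k$ is a closed positive current on $X$. Its mass is
\[
\int_XT_k\wedge\omega^{n-1}=\int_X\Big(1+\epsilon_k-\frac S{n(n+1)}\Big)\omega^n .
\]
This mass is nonnegative, and $S\ge n(n+1)$ by Lemma \ref{lem-reduce}. Hence $S\equiv n(n+1)$ and $T_k\to0$ weakly. Passing to cohomology, we get $\Ric-(n+1)\omega=\ddb\varphi$ for a smooth function $\varphi$. The trace of the left side vanishes, so $\varphi$ is constant.

Thus $X$ is a K\"ahler--Einstein Fano manifold with $(-K_X)^n=(n+1)^n$. By Fujita's theorem \cite{Fuj18}, the only such manifold is $\IP^n$. K\"ahler--Einstein metrics are unique up to automorphisms \cite{BM87}, so $(X,\omega)$ is holomorphically isometric to $(\IP^n,\omega_\FS)$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-k}]
Fix $e_1=\xi$ and average the assumption over the choices of $e_2,\dots,e_k$, as in \cite{CLT22}. This gives $H(\xi)+\frac{k-1}{n-1}\Ric^\perp(\xi)\ge k+1$. Equivalently,
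\[
\CC_{k-1,n-k}\ge(n-1)(k+1)=(n+1)(k-1)+2(n-k).
\]
So Theorem \ref{thm-mixed}(1) applies.
\end{proof}

\section{The volume gap and minimal rational curves}\label{sec-gap}

The lower bound in \eqref{eq-sk} corresponds to a linear system in which every form of low degree occurs as the leading term of a section. We show that a minimal rational curve of small area excludes a definite proportion of these forms.

\subsection{Jets at a general point}
In this subsection $X$ is any projective manifold with a minimal rational curve $C$ as in \eqref{eq-split}. Let $L$ be an ample line bundle with $h^0(X,L)>0$, and put $m=L\cdot C$. We write $u\in\IN^n$ as $(u',u'')$ with $u'\in\IN^{d-1}$.

\begin{prop}\label{prop-jets}
For every $j$ we have $r_j\le\#\{u\in\IN^n:|u|=j,\ |u'|\le m\}$.
\end{prop}

\begin{proof}
In the component of $\mathrm{Hom}(\IP^1,X)$ that corresponds to the family of $C$, choose a nonempty Zariski open set $\CH$ whose members $f$ satisfy \eqref{eq-split} and $f(0)\in X^\circ$. It is smooth, with tangent space $H^0(\IP^1,f^*TX)$ at $f$. Define
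\[
\mu_j=\min\{\ord_{f(t)}s:\ f\in\CH,\ t\in\IP^1,\ s\in F_j(f(0))\}\in\IN\cup\{\infty\}.
\]

\emph{Step 1: $\mu_j\ge j-m$.} This is the differentiation argument of \cite{EKL95,Nak05}. It suffices to prove $\mu_{j-1}\le\mu_j-1$ whenever $j>m$ and $\mu_j<\infty$. For $s\in F_j(f(0))$, the section $f^*s$ of $\CO(m)$ has a zero of order at least $j>m$. So it vanishes identically, and $\mu_j\ge1$.

Let $(f_0,t_0,s_0)$ attain the minimum $\mu_j$, and put $y_0=f_0(t_0)$. Since $f_0^*TX$ is globally generated, the map $f\mapsto f(t_0)$ is a submersion at $f_0$. So for $y$ near $y_0$ there is a holomorphic family $f_y\in\CH$ with $f_{y_0}=f_0$ and $f_y(t_0)=y$. Extend $s_0$ to a holomorphic family $s_y\in F_j(f_y(0))$. By the definition of $\mu_j$, in local coordinates and a local frame we have
\[
s_y(z)=Q_y(z-y)+O(|z-y|^{\mu_j+1}),
\]
where $Q_y$ is a form of degree $\mu_j$ and $Q_{y_0}\ne0$. Choose $i$ with $\partial_iQ_{y_0}\ne0$. Then the section $\partial s_y/\partial y_i|_{y=y_0}$ has order exactly $\mu_j-1$ at $y_0$. It lies in $F_{j-1}(f_0(0))$, because $s_y$ has order at least $j$ at the moving point $f_y(0)$. Hence $\mu_{j-1}\le\mu_j-1$.

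\emph{Step 2: leading forms.} Fix $f_0\in\CH$ and put $x=f_0(0)$. The maps $f\in\CH$ with $f(0)=x$ form a manifold, whose tangent space at $f_0$ consists of the sections of $f_0^*TX$ vanishing at $0$. Let $Z\subset T_xX$ be the set of their derivatives $f'(0)$. By \eqref{eq-split}, the map $f\mapsto f'(0)$ has rank $d-1$ at $f_0$. So we can choose linear coordinates $(z',z'')\in\IC^{d-1}\times\IC^{n+1-d}$ on $T_xX$ such that the projection of $Z$ to $\IC^{d-1}$ contains a nonempty open set.

Let $s$ have order exactly $j>m$ at $x$, and let $Q$ be its leading form. For $|u|<j-m$, Step 1 shows that the local derivative $\partial^us$ vanishes along each of the curves $f$ through $x$. The coefficient of $t^{j-|u|}$ in $(\partial^us)(f(t))$ is $(\partial^uQ)(f'(0))$. Hence $Q$ has multiplicity at least $j-m$ at every point of $Z$.

Let $e$ be the degree of $Q$ in $z''$. As $\epsilon\to0$, the forms $\epsilon^eQ(z',z''/\epsilon)$ converge to a nonzero form $Q_0$ that is homogeneous of degree $e$ in $z''$. They have multiplicity at least $j-m$ at $(c',\epsilon c'')$ for every $(c',c'')\in Z$. So $Q_0$ has multiplicity at least $j-m$ on a nonempty open subset of $\{z''=0\}$. At a general point of this subspace its multiplicity is $e$. Therefore $e\ge j-m$, which means that $Q$ contains a monomial $z^u$ with $|u'|\le m$. The same conclusion is trivial for $j\le m$.

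We have shown that the space $F_j(x)/F_{j+1}(x)$ of leading forms projects injectively to the span of the monomials with $|u|=j$ and $|u'|\le m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-gap}}
Assume that $\Ric^\perp\ge n-1$ and $X\not\cong\IP^n$. We use the notation of Subsection \ref{sub-complete}. We know that $X$ is projective and $V\le1$, and we may assume $V>\frac34$.

Since $S>0$, we have $K_X\cdot\gamma^{n-1}<0$. The same holds for rational ample classes near $\gamma$, so $X$ is uniruled. By Subsection \ref{sub-curves}, it contains a minimal rational curve $C$ with
\[
3\le d\le n,\qquad\gamma\cdot C\le\ell:=\frac{d-2}{n-1}.
\]
In particular $n\ge3$. Define
\[
\phi(t)=n!\,\vol\{y\in\IR^n_{\ge0}:\ y_1+\dots+y_n\le t,\ \ y_1+\dots+y_{d-1}\le\ell\}.
\]
Apply Proposition \ref{prop-jets} to $L_k$, which is ample for large $k$ and satisfies $L_k\cdot C\le k\ell+O(1)$. For each fixed $t$ we get $\sum_{j\le kt}r_j\le\frac{k^n}{n!}(\phi(t)+o(1))$. Since $M_k=k\int_0^\infty\big(N_k-\sum_{j\le kt}r_j\big)dt$, Fatou's lemma gives
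\begin{equation}\label{eq-fatou}
\liminf_{k\to\infty}s_k\ge\frac1V\int_0^\infty\big(V-\phi(t)\big)_+\,dt .
\end{equation}

We claim that $\phi(1)\le\frac34$. For a uniformly distributed point of the standard simplex, $y_1+\dots+y_{d-1}$ is distributed as the $(d-1)$-st smallest of $n$ independent uniform variables on $[0,1]$. Put $c=n+1-d$, so that $1\le c\le n-2$ and $1-\ell=\frac c{n-1}$. Then $1-\phi(1)$ is the probability that $Y\ge c+1$, where $Y$ is binomial with parameters $n$ and $p=\frac c{n-1}$. As $c<\IE Y<c+1$, this is the probability that $Y\ge\IE Y$. Greenberg and Mohri \cite{GM14} proved that this probability exceeds $\frac14$ whenever $p>\frac1n$. The claim follows.

Clearly $\phi(t)\le t^n$, and $\phi$ is increasing. For $t\ge1$, scaling gives $\phi(t)\le t^n\phi(1)\le\frac34t^n$. So the interval $\{t:\phi(t)<y\}$ has length at least $y^{1/n}$ for all $y>0$, and length at least $(4y/3)^{1/n}$ for $y>\frac34$. In the latter range,
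\[
(4y/3)^{1/n}-y^{1/n}\ge1-(3/4)^{1/n}\ge\frac1{4n}.
\]
Integrating these lengths over $0<y<V$, we obtain
\[
\int_0^\infty\big(V-\phi(t)\big)_+\,dt\ge\frac n{n+1}Vv+\frac{V-\frac34}{4n}.
\]
Combine this with \eqref{eq-fatou} and the upper bound in \eqref{eq-sk}. Using $n\ge3$ and $1-v\le-\frac1n\log V\le\frac{1-V}{nV}$, we find
\[
\frac{V-\frac34}{4nV}\le\frac n{n-1}(1-v)\le\frac32\cdot\frac{1-V}{nV}.
\]
Hence $V-\frac34\le6(1-V)$, that is, $V\le\frac{27}{28}$. \qed

\subsection{Examples and questions}

\begin{ex}[Proof of Theorem \ref{thm-mixed}(2)]\label{ex-range}
If $\lambda\le0$, the metrics $t\omega_\FS$ with $t\ge1$ have $\CC_{\alpha,\beta}=\lambda/t\ge\lambda$ and unbounded volume.

The remaining case is $\lambda>0$ and $\alpha+\beta<0<n\alpha+2\beta$. Here $\alpha>0>\beta$. Let $X=\Sigma\times\IP^{n-1}$, where $\Sigma$ is a compact Riemann surface with $H=-1$ and the second factor has $H=2\Lambda$. For a unit vector $\xi$ whose component along $\Sigma$ has squared length $s$, we have
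\begin{equation}\label{eq-product}
\CC_{\alpha,\beta}(\xi)=-s(\alpha+\beta s)+\Lambda(1-s)\big(n\alpha+2\beta(1-s)\big).
\end{equation}
The first term is positive near $s=1$, and the second is at least $\Lambda(1-s)(n\alpha+2\beta)$. So for large $\Lambda$ the mixed curvature has a positive lower bound that does not depend on $\Sigma$. After a fixed rescaling we have $\CC_{\alpha,\beta}\ge\lambda$. The volume tends to infinity with the genus of $\Sigma$.
\end{ex}

\begin{ex}\label{ex-RC}
Let $R'$ be the curvature tensor of the product above with $\Lambda=\frac12$, and let $e_1$ be a unit vector along $\Sigma$. By \eqref{eq-product}, its orthogonal Ricci curvature is $\frac{n-2}2(1-s)\ge0$. So the algebraic curvature tensors $R=R_\FS+tR'$ satisfy $\Ric^\perp\ge n-1$ for all $t\ge0$. On the other hand, $H(e_1)=2-t$ and $\Ric(e_1,\bar e_1)=n+1-t$ are unbounded below.

For $t=1$ we have $R(e_1,\bar e_1,\xi,\bar\xi)=|\xi|^2$, so the mean RC curvature is at most $1$. It is in fact equal to $1$, by \eqref{eq-A} and the inequality $P\ge1$, which follows from $\sigma\ge\frac13$. Thus the left side of \eqref{eq-key} cannot be replaced by $\frac{n+1}n\tr b$.
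\end{ex}

\begin{ex}\label{ex-quadric}
Let $n\ge3$. The metric induced by $\omega_\FS$ on the quadric $\{\sum z_i^2=0\}\subset\IP^{n+1}$ has $\Ric=n$ and $H\le2$, so $\Ric^\perp\ge n-2$. Multiplying it by $\frac{n-2}{n-1}$ gives a metric with $\Ric^\perp\ge n-1$ and
\[
V=2\Big(\frac{n-2}{n-1}\Big)^n .
\]
This tends to $2/e$ as $n\to\infty$. So the best dimension-free constant in Theorem \ref{thm-gap} lies between $2/e$ and $27/28$.
\end{ex}

\begin{ques}
Let $n\ge3$, and suppose that $\Ric^\perp\ge n-1$ and $X\not\cong\IP^n$. Is $V\le2\big(\frac{n-2}{n-1}\big)^n$, with equality only for the quadric?
\end{ques}

\end{document}
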